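\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{rem}{Remark}[subsection]
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vol}{vol}

\title{A short proof of finite sample rates for logistic regression with small noise or few samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract}
Kuchelmeister and van de Geer proved finite sample rates for the direction and the length of the norm-constrained logistic regression estimator, with Gaussian covariates and probit labels.
Their result has two parts, one for large and one for small noise.
We derive both from a single proposition.
Its proof applies Bernstein's inequality to the loss at one fixed parameter, and then compares two volumes.
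No covering numbers, peeling or random matrix bounds are needed.
The argument also replaces $p\log n$ by $p$ in both regimes.

\tableofcontents

\section{Introduction}
Let $(x_1,y_1),\ldots,(x_n,y_n)$ be independent copies of a pair $(x,y)$ with
\[
x\sim\mathcal N(0,I_p),\qquad y=\sign(x^T\beta^*+\sigma\epsilon),
\]
where $p<n$ and $\epsilon\sim\mathcal N(0,1)$ is independent of $x$.
The unit vector $\beta^*$ and the noise level $\sigma>0$ are unknown.
With $\ell(u):=\log(1+e^{-u})$, the empirical and true logistic risks are
\[
L_n(\gamma):=\frac1n\sum_{i=1}^n\ell(y_ix_i^T\gamma),\qquad L(\gamma):=\mathbb E\,\ell(yx^T\gamma).
\]
Given $M>0$, let $\hat\gamma$ be any minimizer of $L_n$ over $\{\gamma:\|\gamma\|_2\le M\}$.
Its direction $\hat\beta:=\hat\gamma/\|\hat\gamma\|_2$ estimates $\beta^*$.
Its length $\hat\tau:=\|\hat\gamma\|_2$ estimates $\tau^*:=\|\gamma^*\|_2$, where $\gamma^*$ minimizes $L$ over $\mathbb R^p$.
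For $\sigma\le1$ we will see that $\tau^*$ is of order $1/\sigma$.

Kuchelmeister and van de Geer \cite{KG} bounded $\|\hat\beta-\beta^*\|_2$ and controlled $\hat\tau$, with explicit dependence on $n$, $p$ and $\sigma$.
We give a short, self-contained proof of their two main theorems.

\subsection{Two difficulties}
The first difficulty is that the risk is flat.
Near a point $\tau\beta^*$ with $\tau$ large, only a fraction of order $1/\tau$ of the sample lies close enough to the decision boundary to contribute curvature.
Deviation bounds must reflect this, uniformly over a neighborhood of $\tau\beta^*$.

The second difficulty is linear separation.
If $\sigma$ is very small, the data are typically separable and $\gamma^*$ may violate the constraint.
A comparison of $\hat\gamma$ with $\gamma^*$ is then of no use.

\subsection{Related results}
The proof in \cite{KG} splits the loss into a bounded and an unbounded term.
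The two empirical processes are controlled with Vapnik--Chervonenkis theory, Bousquet's and Bernstein's inequalities, covering and peeling.
Each regime requires its own bounds, and the small noise proof distinguishes three ranges of $\hat\tau$.

The closest later work is by Chardon, Lerasle and Mourtada \cite{CLM}.
For logistic noise, they obtain the large noise rates without the factor $\log n$.
They combine convex localization, a deviation bound for the gradient, and a uniform lower bound on the empirical Hessian.
Their theorem for misspecified models applies to probit labels, but it loses powers of $\log\tau^*$ and a factor $\tau^*$ in the deviation term.
These accuracy bounds concern the unconstrained estimator and do not cover the small noise regime.
Their analysis is used in \cite{CM} to sharpen the bound on the length under logistic noise, and in \cite{CPZ} to study likelihood ratios.
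Lower bounds for estimating the direction under logistic noise are given in \cite{HM}.

Our proof needs no uniform control of the gradient, the Hessian or the empirical process, and it treats both regimes at once.
Several of its ingredients have precedents.
The different scaling of length and direction is that of \cite{KG,CLM}, and comparing $\hat\gamma$ with other multiples of $\beta^*$ than $\gamma^*$ is an idea of \cite{KG}.
The decomposition of $yx$ in Section \ref{sub_signed} is used in \cite{CS}.
The bound \eqref{eq_q} is a self-concordance property in the spirit of \cite{Bach}.
That pointwise control suffices for convex criteria is classical in asymptotic statistics \cite{Pollard,HP}.
We make this quantitative by shrinking a ball towards one of its points and comparing volumes.
This device is due to Blum and Kalai \cite{BK}, and has been used for regret bounds and confidence sets in logistic regression \cite{Foster,LYJ}.

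\subsection{Outline}
Section \ref{sec_main} states the results and explains how they contain those of \cite{KG}.
Section \ref{sec_geo} locates $\gamma^*$.
Section \ref{sec_con} proves the central Proposition \ref{prop_key}, and Section \ref{sec_proofs} deduces the theorems from it.

\subsection{Notation}
\begin{itemize}
\item $P$ is the expectation over one observation and $P_n$ is the sample average.
\item For a confidence parameter $t>0$, we put $\mu:=(p+t)/n$.
\item $B$ is the closed Euclidean unit ball of $\mathbb R^p$.
\item $\phi$ and $\Phi$ are the standard Gaussian density and distribution function.
\item $q(u):=-\ell'(u)=1/(1+e^u)$. Since $\ell''=q(1-q)$ and $(\log q)'=q-1$,
\begin{equation}\label{eq_q}
0<\ell''\le q\le1,\qquad q(s+u)\le e^{|u|}q(s)\quad\text{for all }s,u\in\mathbb R.
\end{equation}
\item $f\lesssim g$ means $f\le Cg$ for an absolute constant $C$. We do not track the numerical values of such constants.
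\end{itemize}

\section{Main results}\label{sec_main}
Throughout, $c\in(0,1)$ is a small absolute constant, which is fixed in Section \ref{sec_proofs}.
The results of \cite{KG} are stated in terms of $\bar\mu:=(p\log n+t)/n$.
As $n\ge2$, we have $\mu\le2\bar\mu$.

\subsection{Regime 1 (``large noise'')}
\subsubsection{Statement of the result}
\begin{thm}\label{thm_large}
Let $t>0$, and suppose that $\mu/c\le\sigma\le1$ and $M\ge\tau^*$.
With probability at least $1-e^{-t}$,
\[
\|\hat\beta-\beta^*\|_2\lesssim\sqrt{\sigma\,\frac{p+t}{n}},\qquad
|\hat\tau-\tau^*|\lesssim\sqrt{\frac1{\sigma^3}\,\frac{p+t}{n}}.
\]
\end{thm}

Theorem 2.1.1 of \cite{KG} gives these bounds with $\bar\mu$ in place of $\mu$ and with probability $1-4e^{-t}$.
It assumes that $\sigma\le1/\sqrt6$, that $M\ge1/\bar\mu$, and that $\bar\mu/\sigma$ is at most a small absolute constant.
If that constant is $c/3$, then $\mu\le c\sigma$, and $M\ge3/\sigma\ge\tau^*$ by Lemma \ref{lem_target}.
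So it follows from Theorem \ref{thm_large}.

\subsubsection{Idea of the proof}
We write a parameter as $\tau(1+a)\beta^*+w$ with $w\perp\beta^*$, where for now $\tau=\tau^*$.
In the coordinates $\theta=a\beta^*+w$, the excess loss has mean and variance of order $\|\theta\|_2^2/\tau$.
By Bernstein's inequality, the empirical excess risk at a fixed $\theta$ of length $r$ is thus of order $r^2/\tau$, except with probability exponentially small in $nr^2/\tau$.
Hence the points where this fails occupy a tiny volume.

A convex function, however, cannot be too small at just one point.
If it is too small somewhere on the sphere of radius $r$, then its values are exceptional on a fraction $e^{-O(p)}$ of the ball.
This is ruled out once $nr^2/\tau$ is a large multiple of $p+t$, and then the estimator lies inside the ball.

\subsection{Regime 2 (``small noise'')}
\subsubsection{Statement of the result}
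\begin{thm}\label{thm_small}
Let $t>0$, and suppose that $\sigma\le1$, $M\ge1$ and $\mu\le c$.
With probability at least $1-e^{-t}$,
\[
\|\hat\beta-\beta^*\|_2\lesssim\frac1M\vee\sigma\vee\frac{p+t}{n},\qquad
\hat\tau\gtrsim M\wedge\frac1\sigma\wedge\frac{n}{p+t}.
\]
\end{thm}

In particular, if $\sigma\le\bar\mu\le c/2$ and $M\ge1/\bar\mu$, then $\|\hat\beta-\beta^*\|_2\lesssim\bar\mu$ and $\hat\tau\gtrsim1/\bar\mu$.
This is Theorem 2.2.1 of \cite{KG}, which is stated there with probability $1-6e^{-t}$.
Since Theorem \ref{thm_small} allows every $\sigma\le1$, no range of noise levels is left between the regimes.

\subsubsection{Idea of the proof}
We run the same argument around the deterministic point $\tau\beta^*$ with $\tau=M\wedge\sigma^{-1}\wedge(c/\mu)$.
This point is feasible, but it need not minimize $L$.
The excess risk therefore gains a linear term, which does not affect convexity.
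That term involves only $a$, and it favors longer vectors.
So the estimator can leave the ball only through a cone $\|w\|_2\lesssim a$.
Every parameter in this cone has length at least $\tau$ and makes an angle $O(1/\tau)$ with $\beta^*$.

\subsection{A consequence about linear separation}
The data are linearly separable if some $\gamma$ satisfies $y_ix_i^T\gamma>0$ for all $i$.
The next statement contains Proposition 2.3.1 of \cite{KG}.

\begin{prop}\label{prop_sep}
If $t>0$ and $\mu/c\le\sigma\le1$, the probability that the data are linearly separable is at most $e^{-t}$.
\end{prop}

\section{Geometry \& Fisher consistency}\label{sec_geo}
\subsection{The signed covariates}\label{sub_signed}
Write $yx=z\beta^*+g$, where $z:=yx^T\beta^*$ and $g\perp\beta^*$.
The component of $x$ orthogonal to $\beta^*$ is symmetric and independent of $(x^T\beta^*,y)$.
Hence $g$ is a standard Gaussian vector in the orthogonal complement of $\beta^*$, independent of $z$.
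Since $\mathbb P[y=1\mid x]=\Phi(x^T\beta^*/\sigma)$, the variable $z$ has the density
\begin{equation}\label{eq_density}
u\mapsto2\phi(u)\Phi(u/\sigma).
\end{equation}

\subsection{The target}
Define $\psi(\tau):=P[zq(\tau z)]$.
This function is continuous and decreasing, as $\psi'(\tau)=-P[z^2\ell''(\tau z)]$.
The following lemma replaces Lemmas 3.2.1--3.2.3 of \cite{KG}.

\begin{lem}\label{lem_target}
If $\sigma\le1$, then $L$ has a unique minimizer $\gamma^*=\tau^*\beta^*$.
It satisfies $\psi(\tau^*)=0$ and $1/\sigma\le\tau^*\le3/\sigma$.
\end{lem}

\begin{proof}
The risk $L$ is strictly convex, and $\nabla L(\tau\beta^*)=-\psi(\tau)\beta^*$ because $g$ is centered and independent of $z$.
So it suffices to show that $\psi(1/\sigma)\ge0\ge\psi(3/\sigma)$.
Using \eqref{eq_density}, the identities $q(-v)=1-q(v)$ and $\Phi(v)=1-\Phi(-v)$, and the substitution $u=\sigma v$,
\begin{equation}\label{eq_psi}
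\psi(\tau)=2\sigma^2\int_0^\infty v\,\phi(\sigma v)\big(q(\sigma\tau v)-\Phi(-v)\big)\,dv.
\end{equation}
The function $q(v)-\Phi(-v)$ vanishes at $0$ and at $\infty$, and its derivative is $\phi(v)-\ell''(v)$.
The ratio $\phi(v)/\ell''(v)=4\phi(v)\cosh^2(v/2)$ decreases on $(0,\infty)$, since $\tanh(v/2)<v$.
So the function first increases and then decreases, and is therefore nonnegative on $(0,\infty)$.
This gives $\psi(1/\sigma)\ge0$.

Next, $\phi(v)\le\phi(\sigma v)\le\phi(0)$ and $q(3v)\le e^{-3v}$.
Integrating by parts,
\[
\frac{\psi(3/\sigma)}{\sigma^2}\le2\int_0^\infty v\big(\phi(0)e^{-3v}-\phi(v)\Phi(-v)\big)\,dv
=\phi(0)\Big(\frac29-1+\frac1{\sqrt2}\Big)<0.\qedhere
\]
\end{proof}

\section{Concentration for the loss}\label{sec_con}
In this section, $\sigma\le1$ and $\tau\in[1,\tau^*]$ are fixed.
Write each $\theta\in\mathbb R^p$ as $\theta=a\beta^*+w$ with $w\perp\beta^*$, and put
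\[
\gamma_\theta:=\tau(1+a)\beta^*+w.
\]
The map $\theta\mapsto\gamma_\theta$ is an affine bijection of $\mathbb R^p$.
With $\kappa:=\tau^2\psi(\tau)$, define
\begin{equation}\label{eq_F}
F(\theta):=\tau\big(L_n(\gamma_\theta)-L_n(\tau\beta^*)\big)+\kappa a.
\end{equation}
Then $F$ is a random convex function and $F(0)=0$.
By Lemma \ref{lem_target} and the monotonicity of $\psi$, we have $\kappa\ge0$, with equality if $\tau=\tau^*$.

\subsection{Bernstein's inequality at a fixed parameter}
We use Bernstein's inequality in the following form \cite[Theorem 2.10 and Corollary 2.11]{BLM}.
Let $X$ be a function of one observation, with $P|X|^k\le\frac{k!}{2}\nu b^{k-2}$ for all integers $k\ge2$.
Then, for all $\delta>0$,
\begin{equation}\label{eq_bernstein}
\mathbb P\big[|(P_n-P)X|>\delta\big]\le2\exp\Big(-\frac{n\delta^2}{2(\nu+b\delta)}\Big).
\end{equation}

\begin{lem}\label{lem_point}
We have $\kappa\lesssim1$.
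Moreover, there are absolute constants $c_1,C_1,c_2>0$ such that, for every $r\in(0,1/4]$ and every fixed $\theta\in rB$,
\begin{gather}
c_1\|\theta\|_2^2\le\mathbb EF(\theta)\le C_1\|\theta\|_2^2,\label{eq_mean}\\
\mathbb P\big[|F(\theta)-\mathbb EF(\theta)|>c_1r^2/16\big]\le2\exp(-c_2nr^2/\tau).\label{eq_tail}
\end{gather}
\end{lem}

\begin{proof}
Put $s:=\tau z$, and write $g^Tw=\|w\|_2\zeta$ with $\zeta\sim\mathcal N(0,1)$ independent of $s$.
Define
\[
h:=as+\|w\|_2\zeta,\qquad X:=\ell(s+h)-\ell(s),\qquad V:=|s|+|\zeta|.
\]
Then $yx^T\gamma_\theta=s+h$, so that $F(\theta)=\tau P_nX+\kappa a$.
Also, $|h|\le\|\theta\|_2V\le V/4$.

\emph{One integral.}
By \eqref{eq_density}, $s$ has the density $f(u)=\frac2\tau\phi(\frac u\tau)\Phi(\frac u{\sigma\tau})$.
For $u\ge0$ we have $q(u)\le e^{-u}$ and $f(u)\le1/\tau$.
Since $\sigma\tau\le3$, we also have $f(-u)\le\Phi(-u/3)/\tau\le e^{-u^2/18}/\tau$.
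Therefore
\begin{equation}\label{eq_K}
P\big[q(s)e^{V/2}\big]\le\frac{Pe^{|\zeta|/2}}{\tau}\int_0^\infty\big(e^{-u/2}+e^{u/2-u^2/18}\big)\,du=:\frac K\tau,
\end{equation}
where $K$ is an absolute constant.
In particular, $\kappa=\tau P[sq(s)]\le K$, because $s\le e^{V/2}$.
Let $Q:=\max_{|u|\le|h|}q(s+u)$.
By \eqref{eq_q}, $Q\le1$ and $Q\le q(s)e^{V/4}$.
As $V^k\le k!\,4^ke^{V/4}$, the bound \eqref{eq_K} gives, for all integers $k\ge2$,
\begin{equation}\label{eq_moments}
P\big[Q|h|^k\big]\le\frac K\tau\,k!\,(4\|\theta\|_2)^k.
\end{equation}

\emph{The mean.}
Since $\tau P[q(s)h]=\kappa a$, we have $\mathbb EF(\theta)=\tau P[X+q(s)h]$.
By Taylor's theorem,
\[
X+q(s)h=\tfrac12\ell''(s+u)h^2\quad\text{for some }|u|\le|h|.
\]
This lies between $0$ and $Qh^2/2$, so the upper bound in \eqref{eq_mean} follows from \eqref{eq_moments}.
On the event $H:=\{0\le s\le1,\ |\zeta|\le1\}$ we have $|s+u|\le2$, and hence $\ell''(s+u)\ge\ell''(2)$.
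Moreover, $f\ge\phi(1)/\tau$ on $[0,1]$, as $\tau\ge1$.
By the symmetry of $\zeta$,
\[
P[h^21_H]=a^2P[s^21_H]+\|w\|_2^2P[\zeta^21_H]\gtrsim\|\theta\|_2^2/\tau.
\]
This proves the lower bound in \eqref{eq_mean}.

\emph{The tail.}
By the mean value theorem, $|X|\le Q|h|$.
Since $Q\le1$, it follows that $|X|^k\le Q|h|^k$.
By \eqref{eq_moments}, we may apply \eqref{eq_bernstein} with $\nu=32Kr^2/\tau$ and $b=4r$.
For $\delta=c_1r^2/(16\tau)$ we have $\nu+b\delta\lesssim r^2/\tau$, which gives \eqref{eq_tail}.
\end{proof}

\subsection{A volume argument}
The next lemma passes from a fixed point to a whole sphere.
It takes the place of all empirical process bounds.

\begin{lem}\label{lem_volume}
Let $A\ge4$, and let $G$ be a random convex function on $B$, jointly continuous in the data and its argument.
Call $\xi\in B$ \emph{bad} if $G(\xi)>A$, or if $\|\xi\|_2\ge1/2$ and $G(\xi)\le2$.
Suppose that each fixed $\xi\in B$ is bad with probability at most $\eta$.
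Then, with probability at least $1-2A^p\eta$, we have $G>1$ on the whole unit sphere.
\end{lem}

\begin{proof}
Let $E$ be the set of bad points.
By Fubini's theorem, $\mathbb E\vol(E)\le\eta\vol(B)$.
Suppose that $G(\xi_0)\le1$ for some unit vector $\xi_0$, and define
\[
T(\xi):=\Big(1-\frac1A\Big)\xi_0+\frac1A\,\xi.
\]
For $\xi\in B$, we have $1/2\le1-2/A\le\|T(\xi)\|_2\le1$.
If $\xi$ is not bad, then $G(\xi)\le A$.
By convexity $G(T(\xi))\le2$, so $T(\xi)$ is bad.
Thus $B\subset E\cup T^{-1}(E)$, and
\[
\vol(B)\le(1+A^p)\vol(E)\le2A^p\vol(E).
\]
By Markov's inequality, this has probability at most $2A^p\eta$.
\end{proof}

\subsection{The sublevel set of the empirical risk}
\begin{prop}\label{prop_key}
There is an absolute constant $C_0\ge1$ with the following property.
Let $t>0$ and $C_0\sqrt{\tau\mu}\le r\le1/4$.
With probability at least $1-e^{-t}$, every $\theta=a\beta^*+w$ with $L_n(\gamma_\theta)\le L_n(\tau\beta^*)$ satisfies
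\begin{equation}\label{eq_alternative}
\|\theta\|_2<r\qquad\text{or}\qquad0<\frac{c_1}{16}\,r\|\theta\|_2\le\kappa a.
\end{equation}
\end{prop}

\begin{proof}
Put $G(\xi):=16F(r\xi)/(c_1r^2)$ and $A:=1+16C_1/c_1\ge17$.
By \eqref{eq_mean},
\[
16\|\xi\|_2^2\le\mathbb EG(\xi)\le A-1\quad\text{for all }\xi\in B.
\]
So $\xi$ can be bad only if $|G(\xi)-\mathbb EG(\xi)|>1$.
By \eqref{eq_tail}, this has probability at most $\eta:=2\exp(-c_2C_0^2(p+t))$.
Choose $C_0\ge1$ with $c_2C_0^2\ge\log(4A)$.
Then $2A^p\eta\le4A^p(4A)^{-p-t}\le e^{-t}$.

By Lemma \ref{lem_volume}, with probability at least $1-e^{-t}$, we have $F>c_1r^2/16$ on the sphere of radius $r$.
On this event, convexity and $F(0)=0$ give, for all $\|\theta\|_2\ge r$,
\[
F(\theta)\ge\frac{\|\theta\|_2}{r}\,F\Big(\frac{r\theta}{\|\theta\|_2}\Big)\ge\frac{c_1}{16}\,r\|\theta\|_2.
\]
On the other hand, $L_n(\gamma_\theta)\le L_n(\tau\beta^*)$ means that $F(\theta)\le\kappa a$, by \eqref{eq_F}.
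\end{proof}

\section{Proofs of the main theorems}\label{sec_proofs}
Fix $c:=1/(48C_0^2)$.
In both proofs we choose a deterministic $\tau\in[1,\tau^*]$ with $\tau\le M$, and write $\hat\gamma=\gamma_\theta$ with $\theta=a\beta^*+w$.
As $\tau\beta^*$ is feasible, $L_n(\gamma_\theta)\le L_n(\tau\beta^*)$, so Proposition \ref{prop_key} applies to this $\theta$.
If $a>-1$, then
\begin{equation}\label{eq_angle}
\hat\tau\ge\tau(1+a),\qquad\|\hat\beta-\beta^*\|_2\le\frac{\|w\|_2}{\tau(1+a)}.
\end{equation}
Indeed, the last fraction is the tangent of the acute angle between $\hat\beta$ and $\beta^*$.
The tangent is at least the angle, which is at least the chord.

\subsection{Large noise case}
\begin{proof}[Proof of Theorem \ref{thm_large}]
Take $\tau:=\tau^*$ and $r:=C_0\sqrt{\tau^*\mu}$.
By Lemma \ref{lem_target}, $\tau^*\ge1$ and $\tau^*\mu\le3c$, so $r\le1/4$.
Here $\kappa=0$, which excludes the second alternative in \eqref{eq_alternative}.
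Hence $\|\theta\|_2<r$ with probability at least $1-e^{-t}$.
By \eqref{eq_angle} and $1/\sigma\le\tau^*\le3/\sigma$,
\[
\|\hat\beta-\beta^*\|_2\le\frac{4r}{3\tau^*}\lesssim\sqrt{\sigma\mu},\qquad
|\hat\tau-\tau^*|\le\|\tau^*a\beta^*+w\|_2\le\tau^*r\lesssim\sqrt{\frac{\mu}{\sigma^3}}.\qedhere
\]
\end{proof}

\subsection{Small noise case}
\begin{proof}[Proof of Theorem \ref{thm_small}]
Take $\tau:=M\wedge\sigma^{-1}\wedge(c/\mu)$ and $r:=1/4$.
Then $1\le\tau\le\tau^*$ and $C_0\sqrt{\tau\mu}\le r$.
Recall that $0\le\kappa\lesssim1$.
By Proposition \ref{prop_key}, with probability at least $1-e^{-t}$, either $\|\theta\|_2<1/4$, or $a>0$ and $\|\theta\|_2\lesssim a$.
In both cases,
\[
1+a\ge3/4\qquad\text{and}\qquad\|w\|_2\lesssim1+a.
\]
Now \eqref{eq_angle} gives $\hat\tau\ge3\tau/4$ and $\|\hat\beta-\beta^*\|_2\lesssim1/\tau$.
\end{proof}

\begin{rem}[Logistic noise]
Suppose that $\epsilon$ is standard logistic.
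Then $\Phi(v)$ is replaced by $q(-v)$, and \eqref{eq_psi} gives $\tau^*=1/\sigma$.
In Lemma \ref{lem_point}, the bound $f(-u)\le e^{-u^2/18}/\tau$ becomes $f(-u)\le e^{-u}/\tau$, so $K$ is still an absolute constant.
Nothing else changes, and both theorems hold in this model.
In regime 1, \eqref{eq_mean} also yields $L(\hat\gamma)-L(\gamma^*)\le C_1r^2/\tau^*\lesssim(p+t)/n$.
For $\|\gamma^*\|_2\ge1$, this recovers the risk bound of \cite[Theorem 1]{CLM}.
\end{rem}

\subsection{Proof of the consequence for linear separation}
\begin{proof}[Proof of Proposition \ref{prop_sep}]
Apply Proposition \ref{prop_key} with $\tau$ and $r$ as in the proof of Theorem \ref{thm_large}.
With probability at least $1-e^{-t}$, the set $\{\gamma:L_n(\gamma)\le L_n(\gamma^*)\}$ is bounded.
If some $\gamma$ separates the data, then $L_n(\lambda\gamma)\to0<L_n(\gamma^*)$ as $\lambda\to\infty$, so this set is unbounded.
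\end{proof}

\end{document}
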